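\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\sc Linear approximation and moduli of smoothness on arbitrary compact sets: the line and the plane\thanks{{\it AMS classification:} 41A10, 41A17, 41A25, 41A27, 41A63. {\it Keywords and phrases:} de la Vall\'ee Poussin operators, moduli of smoothness, direct and inverse theorems, doubling measures.}}
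\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an interval, best polynomial approximation is achieved, up to constants, by linear operators, and its rate is described by moduli of smoothness. We prove that each of these facts extends to all compact subsets of $\R^d$ if and only if $d=1$. On every infinite compact subset of the line we construct de la Vall\'ee Poussin operators with absolutely bounded norms, and moduli of all orders that satisfy matching direct and inverse estimates with constants independent of the set. We also obtain matching estimates in $L_p(\mu)$ for every doubling measure on a uniformly perfect subset of the line. In the plane we construct a Jordan domain on which no such operators exist, and on which no class $E_n(f)=O(n^{-\alpha})$ can be recognized from boundedly many values of $f$ at a time.
\end{abstract}

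\section{Motivation}

Let $K\subset\R^d$ be compact, let $\|\cdot\|=\|\cdot\|_K$ be the uniform norm on $K$, and let $\Pi_n$ be the space of polynomials of total degree $\le n$. Put $E_n(f):=\min_{P\in\Pi_n}\|f-P\|$.

Take first $K=[-1,1]$. There are two ways to estimate $E_n(f)$ without finding a best approximant. One is to compute the Ditzian--Totik (DT) modulus $\w=\w_k^\varphi$, for which \cite[Chapter 7]{dt}
\begin{align}
E_n(f)&\le c\,\w(f,1/n),\qquad n\ge k,\label{J}\\
\w(f,1/n)&\le cn^{-k}\sum_{m=0}^n(m+1)^{k-1}E_m(f).\label{S}
\end{align}
Kopotun, Leviatan and Shevchuk \cite{kls} refined this description so that it also accounts for the derivatives of $f$. The other way is to apply de la Vall\'ee Poussin means. These are \emph{linear} operators with
\begin{equation}\label{V}
V_n:C(K)\to\Pi_{cn},\qquad \|f-V_nf\|\le cE_n(f).
\end{equation}
Both depend on the substitution $x=\cos\theta$, or on the scale $\sqrt{1-x^2}/n+1/n^2$ that it produces. What is left of them on a Cantor set, on a convergent sequence, or on a rough plane domain?

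The results known to us assume a particular geometry. Andrievskii described H\"older classes by pointwise estimates on a class of compact subsets of the line, and found a regular set on which such a description fails \cite[Theorems 4.10 and 4.11]{an1}. In \cite{an2} he introduced a first order DT type modulus for approximation by entire functions on sets with sparse gaps. In several variables, \eqref{J} and \eqref{S} were proved by Totik for polytopes and algebraic domains \cite{to1,to2}, and by Dai and Prymak for $C^2$ domains \cite{dp}. Dubiner \cite{du} proposed to treat general sets by letting the polynomials themselves define the local scale, and we follow this idea. Doubling weights on $[-1,1]$ were studied by Mastroianni and Totik \cite{mt}. Kopotun \cite{ko} obtained matching theorems for a class of such weights with finitely many zeros and singularities, and asked about general doubling weights.

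We show that on the line no assumption on $K$ is needed for any of \eqref{J}--\eqref{V}, and that the constants do not depend on $K$. In the plane, neither the pair \eqref{J}, \eqref{S} nor \eqref{V} extends to all Jordan domains. The reason is that a small part of a plane set can imitate the unit ball of any finite dimensional normed space.

\section{Introduction and definitions}

Functions and polynomials are real unless stated otherwise. The letter $c$ denotes positive constants that may change from one occurrence to the next. They are absolute, or depend only on the parameters named in the statement being proved. We write $a\sim b$ if $a/c\le b\le ca$.

\begin{theorem}\label{thV}
There is an absolute constant $c$ such that, for every infinite compact $K\subset\R$ and every $n\in\N$, there is a linear operator $V_n:C(K)\to\Pi_{cn}$ with $\|V_n\|\le c$ and $V_nP=P$ for all $P\in\Pi_n$. In particular, \eqref{V} holds.
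\end{theorem}

The step of our moduli is the reciprocal of the pointwise Markov factor of $K$.

\begin{definition}
Let $K\subset\R$ be infinite and compact. For $x\in K$ and $n\in\N$, put
\[
\frac1{\rho_n(x)}:=\max\{|P'(x)|:P\in\Pi_n,\ \|P\|\le1\},\qquad
\psi_{n,x}(y):=\frac{\rho_n(x)}{\rho_n(x)+|y-x|}.
\]
For $f\in C(K)$ and $k\in\N$, put
\[
\Omega_k(f,n):=\sup_{x\in K}\min_{q\in\Pi_{k-1}}\|\psi_{n,x}^k(f-q)\|
\]
and
\begin{equation}\label{reg}
\w_k(f,t):=\sup_{n\in\N}\ \min\{1,nt\}^k\,\Omega_k(f,n),\qquad t>0.
\end{equation}
\end{definition}

The modulus $\w_k$ is a seminorm in $f$ and is nondecreasing in $t$. Also, $\w_k(f,\lambda t)\le\lambda^k\w_k(f,t)$ for $\lambda\ge1$.

\begin{remark}\label{remdd}
By Chebyshev's alternation theorem,
\[
\Omega_k(f,n)=\sup\frac{\bigl|\sum_{i=0}^k\lambda_if(y_i)\bigr|}{\sum_{i=0}^k|\lambda_i|\,\psi_{n,x}(y_i)^{-k}},
\qquad \lambda_i:=\prod_{j\ne i}\frac1{y_i-y_j},
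\]
where the supremum is over $x\in K$ and $y_0<\dots<y_k$ in $K$. Thus $\w_k$ is a supremum of normalized divided differences. For $K=[-1,1]$ one has $\rho_n(x)\sim\sqrt{1-x^2}/n+1/n^2$.
\end{remark}

\begin{theorem}\label{thC}
For every infinite compact $K\subset\R$, every $k\in\N$ and every $f\in C(K)$, the estimates \eqref{J} and \eqref{S} hold with $\w=\w_k$. The constants depend only on $k$.
\end{theorem}

For integral norms we do make assumptions. Write $B(x,r):=[x-r,x+r]$. A compact set $K\subset\R$ with $\diam K>0$ is \emph{uniformly perfect} with constant $\kappa>0$ if, for all $x\in K$ and $0<r\le\diam K$, some $y\in K$ satisfies $\kappa r\le|x-y|\le r$. A finite measure $\mu$ with support $K$ is \emph{doubling} with constant $L_\mu$ if $\mu(B(x,2r))\le L_\mu\,\mu(B(x,r))$ for $x\in K$ and $r>0$. Examples are all doubling weights on an interval and the Cantor measure.

\begin{definition}
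Let $\|\cdot\|_p$ and $E_n(f)_p$ be the norm and the error of best approximation in $L_p(\mu)$. With $B_n(x):=B(x,2\rho_n(x))$, put
\[
e_n(x):=\min_{q\in\Pi_{k-1}}\Bigl(\frac1{\mu(B_n(x))}\int_{B_n(x)}|f-q|^p\,d\mu\Bigr)^{1/p},
\qquad \Omega_k(f,n)_p:=\|e_n\|_p ,
\]
and define $\w_k(f,t)_p$ from $\Omega_k(f,n)_p$ by \eqref{reg}.
\end{definition}

\begin{theorem}\label{thP}
Let $\mu$ be a doubling measure whose support $K\subset\R$ is uniformly perfect, and let $1\le p<\infty$. Then \eqref{J} and \eqref{S} hold for $E_n(f)_p$ and $\w_k(f,t)_p$, for all $f\in L_p(\mu)$. The constants depend only on $k$, $p$, $\kappa$ and $L_\mu$.
\end{theorem}

On such sets $\rho_n$ can be read off from the Green function (Proposition~\ref{green}). Theorems~\ref{thC} and \ref{thP} immediately give a constructive characterization.

\begin{corollary}
In the setting of either theorem, and for $0<\alpha<k$, the error of best approximation is $O(n^{-\alpha})$ if and only if the modulus of order $k$ is $O(t^\alpha)$.
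\end{corollary}

We turn to the plane. Put $|f|_\alpha:=\sup_{n\ge0}(n+1)^\alpha E_n(f)$.

\begin{theorem}\label{th2}
There is a closed Jordan domain $K\subset\R^2$, whose boundary is locally polygonal except at one point, with the following properties.
\begin{enumerate}[\rm(i)]
\item There is no constant $c$ for which linear operators satisfying \eqref{V} exist for all $n$.
\item For every $\alpha>0$ there is $f\in C(K)$ with $|f|_\alpha=\infty$ such that, for every $M\in\N$, on any $M$ points of $K$ the function $f$ coincides with some $\tilde f\in C(K)$ satisfying $|\tilde f|_\alpha\le c(\alpha,M)$.
\end{enumerate}
\end{theorem}

Call $\w(f,t)$ an \emph{$M$-point modulus} if, for each $t$, it is a supremum of nonnegative functionals, each depending on the values of $f$ at no more than $M$ points. The functionals need not be linear or local. The uniform DT modulus is of this kind, and so is $\w_k$, by Remark~\ref{remdd}.

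\begin{corollary}
Each of the following statements holds if and only if $d=1$.
\begin{enumerate}[\rm(a)]
\item Every infinite compact $K\subset\R^d$ has linear operators satisfying \eqref{V}.
\item Every infinite compact $K\subset\R^d$ has, for some $M$ and $k$, an $M$-point modulus satisfying \eqref{J} and \eqref{S}.
\end{enumerate}
\end{corollary}

\begin{proof}
For $d=1$ use Theorems~\ref{thV} and \ref{thC}. Let $K$ be as in Theorem~\ref{th2}, so that (a) fails. Suppose that an $M$-point modulus satisfies \eqref{S}, and take $f$ from (ii) with $\alpha<k$. Applying \eqref{S} to the functions $\tilde f$ gives $\w(f,1/n)=O(n^{-\alpha})$, so \eqref{J} fails. For $d>2$ use $K\times[0,1]^{d-2}$ and functions of the first two variables.
\end{proof}

We do not decide whether the domain in Theorem~\ref{th2} can be Lipschitz, and we do not treat $L_p$ norms on sets that are not uniformly perfect.

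\section{Auxiliary results}

Until Section~\ref{plane}, $K$ is an infinite compact subset of $\R$. Because $K$ is real, the first derivative controls all the others.

\begin{lemma}\label{growth}
If $x\in K$ and $P$ is a complex polynomial of degree $\le n$, then
\[
|P(z)|\le8\exp\bigl(2|z-x|^2/\rho_n(x)^2\bigr)\|P\|,\qquad z\in\C.
\]
\end{lemma}

\begin{proof}
Assume $x=0$ and write $\rho:=\rho_n(0)$. First let $P$ be real, with $P(0)=0$ and $\|P\|\le1$. Factor
\[
1+P(z)^2=\prod_j(1+w_jz)(1+\bar w_jz),\qquad \im w_j>0 .
\]
The polynomial $H(z):=\prod_j(1+w_jz)$ has degree $\le n$, and $|H|^2=1+P^2\le2$ on $K$. Applying the definition of $\rho$ to its imaginary part on $\R$, we get $\sum\im w_j\le\sqrt2/\rho$. The first two Taylor coefficients of $\log(1+P^2)$ give
\[
\sum\re w_j=0,\qquad \sum\re(w_j^2)=-P'(0)^2\le0 .
\]
Hence $\sum|w_j|^2\le2\sum(\im w_j)^2\le4/\rho^2$. Since $|1+w|\le\exp(\re w+|w|^2/2)$, it follows that $|1+P(z)^2|\le\exp(4|z|^2/\rho^2)$, and so $|P(z)|\le\sqrt2\exp(2|z|^2/\rho^2)$.

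For any real $P$ with $\|P\|\le1$, apply this to $(P-P(0))/2$ to get the estimate with $4$ in place of $8$. For complex $P$, separate the real and imaginary parts.
\end{proof}

\begin{proposition}[Properties of $\rho_n$]\label{prop}
Let $x,y\in K$.
\begin{enumerate}[\rm(i)]
\item $\rho_1=\frac12\diam K$, and $\rho_n\le\min\{1,6m/n\}\rho_m$ for $m\le n$.
\item If $T:=1/\psi_{n,x}(y)$, then $\frac18e^{-2T^2}\rho_n(x)\le\rho_n(y)\le cT\rho_n(x)$.
\item There is $Q_{n,x}\in\Pi_n$ such that $|Q_{n,x}|\le c\psi_{n,x}$ on $K$, and $|Q_{n,x}(z)|\ge1/2$ for $|z-x|\le\theta\rho_n(x)$. Here $\theta\in(0,1)$ is an absolute constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Only the factor $6m/n$ needs proof. Let $P$ be extremal for $\rho_m(x)$. Compose $(P-P(x))/2$ with the Chebyshev polynomial of an odd degree $l\in[n/(3m),n/m]$. The result has norm $\le1$, and its derivative at $x$ has modulus $l/(2\rho_m(x))$.

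(ii) The first inequality follows from Lemma~\ref{growth} and Cauchy's estimate on the disc of radius $\rho_n(x)$ about $y$. If $|x-y|\le\rho_n(y)$, the second follows from the first with $x$ and $y$ interchanged. Otherwise $\rho_n(y)<|x-y|\le T\rho_n(x)$.

(iii) Let $P$ be extremal for $\rho_n(x)$, and put
\[
Q_{n,x}(z):=\frac{P(z)-P(x)}{P'(x)(z-x)} .
\]
Then $Q_{n,x}(x)=1$ and $|Q_{n,x}(y)|\le2\rho_n(x)/|y-x|$ on $K$. By Lemma~\ref{growth} and the maximum principle, $|Q_{n,x}(z)|\le c$ for $|z-x|\le\rho_n(x)$. The Schwarz lemma gives the lower bound.
\end{proof}

The function $\rho_n$ may vary very fast, but (ii) still suffices for an approximate partition of unity.

\begin{lemma}\label{part}
Let $n,N\in\N$ and $\e>0$. There are finitely many points $x_j\in K$ such that the open intervals $I_j$ with centers $x_j$ and radii $\theta\rho_n(x_j)$ cover $K$, and no point lies in three of them. Moreover, there are polynomials $\phi_j$ and $\eta$ of degree $\le c(N,\e)n$ such that, with $\psi_j:=\psi_{n,x_j}$,
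\[
\sum_j\phi_j+\eta=1,\qquad \|\eta\|\le\e,\qquad \Bigl\|\sum_j|\phi_j|\psi_j^{-N}\Bigr\|\le c(N).
\]
\end{lemma}

\begin{proof}
A minimal finite cover by such intervals has the first property. Fix $y\in K$ and $T\ge1$, and consider the indices $j$ with $\psi_j(y)\ge1/T$. By Proposition~\ref{prop}(ii),
\[
(cT)^{-1}\le\rho_n(x_j)/\rho_n(y)\le8e^{2T^2},
\]
so the numbers $\rho_n(x_j)$ fall into at most $cT^2$ ranges $[r,2r)$. The intervals $I_j$ that belong to one range have length $\ge2\theta r$ and lie in $B(y,4Tr)$, so there are at most $cT$ of them. Thus there are at most $cT^3$ such indices. Summing over dyadic $T$ gives $\sum_j\psi_j^4\le c$ on $K$.

Put $S:=\sum_jQ_{n,x_j}^{2N+4}$. Then $2^{-2N-4}\le S\le c_1$ on $K$, where $c_1=c_1(N)$. Choose $L=L(N,\e)$ so that $\eta:=(1-S/c_1)^L$ has norm $\le\e$. The functions $\phi_j:=Q_{n,x_j}^{2N+4}(1-\eta)/S$ are polynomials, and $|\phi_j|\le c\psi_j^{N+4}$ on $K$.
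\end{proof}

The next proposition is used only for Theorem~\ref{thP}. Its proof relies on the familiar device of discretizing the equilibrium measure.

\begin{proposition}\label{green}
Let $K$ be uniformly perfect, and let $g$ be the Green function of $\overline\C\setminus K$ with pole at $\infty$. For $x\in K$ define $\delta_n(x)>0$ by $g(x+i\delta_n(x))=1/n$. Then, with constants depending only on $\kappa$,
\[
\rho_n\sim\delta_n,\qquad \rho_n\le c\rho_{2n},\qquad \psi_{n,x}(y)^{c}\rho_n(x)\le c\rho_n(y)\quad(x,y\in K).
\]
\end{proposition}

\begin{proof}
Assume $\diam K=1$. We use the following known fact. For $x\in K$ and $r\le1$, the capacity of $K\cap B(x,r)$ is at least $r/c$ \cite{po}, and consequently (see \cite{anc})
\[
\max_{|z-x|\le r}g\le c(r/R)^\gamma\max_{|z-x|\le R}g,\qquad 0<r\le R\le1,
\]
for some $\gamma=\gamma(\kappa)>0$. The function $g(t+is)$ is even in $s$ and increasing for $s>0$. Hence Harnack's inequality in the upper half-plane gives $\max_{|z-x|\le r}g\le c\,g(x+ir)$ and
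\begin{equation}\label{gg}
c^{-1}(R/r)^\gamma\le\frac{g(x+iR)}{g(x+ir)}\le R/r,\qquad 0<r\le R\le2 .
\end{equation}
Since the capacity of $K$ is at most $1/4$, we have $g(x+i)\ge\log4$, and so $\delta_n\le1$. By \eqref{gg}, $\delta_n\le c\delta_{2n}$.

Fix $x\in K$ and write $\delta:=\delta_n(x)$. For $y\in K$ let $T:=1+|x-y|/\delta$. Then $ng(y+iT\delta)\sim ng(x+iT\delta)\in[1,T]$, and \eqref{gg} at the point $y$ gives
\begin{equation}\label{dd}
c^{-1}T^{-1/\gamma}\le\frac{\delta_n(y)}{T\delta}\le c .
\end{equation}
It therefore remains to prove $\rho_n(x)\sim\delta$. The Bernstein--Walsh inequality $|P|\le e^{ng}\|P\|$ and Cauchy's estimate give $\delta\le c\rho_n(x)$.

For the converse, let $\nu$ be the equilibrium measure of $K$. Choose $t_j\in K$ with $\nu((-\infty,t_j])=j/n$, $1\le j\le n$. Let $A\in\Pi_n$ have the zeros $t_j$ and satisfy $|A(x+i\delta)|=1$. The function $D(t):=\#\{j:t_j\le t\}-n\nu((-\infty,t])$ has compact support, and $|D|\le1$. Integration by parts gives
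\[
b(z):=\log|A(z)|-ng(z)=\mathrm{const}+\re\int\frac{D(t)}{z-t}\,dt,\qquad\im z>0 .
\]
Hence $|\nabla b(z)|\le\pi/\im z$. Integrate this along the polygonal path through $x+i\delta$, $x+iT\delta$, $y+iT\delta$ and $y+i\delta_n(y)$. By \eqref{dd}, for some integer $s=s(\kappa)$,
\[
|A(y)|\le|A(y+i\delta_n(y))|\le cT^s,\qquad y\in K .
\]
In the same way $|A(z)|\le|A(\re z+i\delta)|\le c$ for $|z-x|\le\delta$. Let $A_s$ be the Taylor polynomial of $A$ at $x$ of degree $s-1$. These two bounds show that the polynomial
\[
P(z):=(A(z)-A_s(z))\,\delta^s(z-x)^{-s}
\]
has $\|P\|\le c$. On the other hand, for $1\le\lambda\le1/\delta$, the bound on $\nabla b$ and \eqref{gg} give
\[
|P(x+i\lambda\delta)|\ge\lambda^{-s-\pi}\exp(\lambda^\gamma/c-1)-c .
\]
Fix $\lambda=\lambda(\kappa)$ so large that the right side exceeds $8e^2$ times the bound on $\|P\|$. If $\lambda\delta\le1$, Lemma~\ref{growth} forces $\rho_n(x)\le\lambda\delta$. If $\lambda\delta>1$, this holds because $\rho_n\le1/2$.
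\end{proof}

\section{Polynomial approximation: direct results}

We prove \eqref{J} in Theorems~\ref{thC} and \ref{thP} together. The case $p=\infty$ refers to Theorem~\ref{thC}, and $\w(t)$ stands for the relevant modulus of $f$.

\begin{lemma}\label{local}
There is $N\in\N$, depending only on the parameters in the theorem, with the following property. If $n=2^i$ and the points $x_j$ are as in Lemma~\ref{part}, then there are $q_j\in\Pi_{k-1}$ such that
\[
\bigl\|\max_j\psi_j^N|f-q_j|\bigr\|_p\le c\,\w(2^{-i}).
\]
\end{lemma}

\begin{proof}
For $p=\infty$ this holds with $N=k$, by definition. Let $p<\infty$.

We first note that, for $B=B(x,r)$ with $x\in K$ and $r\le\diam K$,
\begin{equation}\label{fixed}
\max_B|q|^p\le\frac c{\mu(B)}\int_B|q|^p\,d\mu,\qquad q\in\Pi_{k-1}.
\end{equation}
Indeed, since $K$ is uniformly perfect, $B$ contains $k$ intervals centered on $K$ whose lengths and mutual distances are at least $r/c$. Each has measure at least $\mu(B)/c$, and so contains a point at which $|q|^p$ is bounded by the right side of \eqref{fixed}. Now use Lagrange's formula at these points.

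Fix $x\in K$. For $0\le l\le i$ let $B^l:=B_{2^{i-l}}(x)$ and $a_l:=e_{2^{i-l}}(x)$, and let $q^l$ attain the minimum defining $a_l$. The intervals $B^l$ increase, consecutive ones have comparable lengths by Proposition~\ref{green}, and $B^i\supset K$. Hence $a_l\le ca_{l+1}$, and \eqref{fixed} gives $|q^{l+1}-q^l|\le ca_{l+1}$ on $B^l$. Telescoping, we obtain
\[
\int_{B^l}|f-q^0|^p\,d\mu\le c^{\,l+1}\mu(B^0)\,a_l^p .
\]
By Proposition~\ref{prop}(i), $\psi_{n,x}\le6\cdot2^{-l}$ outside $B^{l-1}$. Therefore, if $N$ is large enough,
\begin{equation}\label{tail}
\int\psi_{n,x}^{Np}|f-q^0|^p\,d\mu\le c\mu(B_n(x))G(x),\qquad G:=\sum_{l=0}^i2^{-l(k+1)p}e_{2^{i-l}}^p .
\end{equation}
By \eqref{reg}, $\int G\,d\mu\le c\,\w(2^{-i})^p$.

For each $j$ choose $x\in I_j\cap K$ at which $G$ does not exceed its $\mu$-average over $I_j$, and let $q_j$ be the corresponding $q^0$. By Proposition~\ref{prop}(ii), $\psi_{n,x}\sim\psi_j$ and $\mu(B_n(x))\le c\mu(I_j)$. So \eqref{tail} gives $\int\psi_j^{Np}|f-q_j|^p\,d\mu\le c\int_{I_j}G\,d\mu$. Summing over $j$ completes the proof.
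\end{proof}

\begin{proof}[Proof of \eqref{J}]
Let $P_0$ be a best approximant to $f$ from $\Pi_{k-1}$. Since $\psi_{1,x}\ge1/3$ on $K$ and $B_1(x)\supset K$, we have $\|f-P_0\|_p\le3^k\w(1)$.

For $i\ge1$ apply Lemmas~\ref{part} and \ref{local} with $n=2^i$ and $\e=2^{-k-1}$, and put
\[
P_i:=\sum_j\phi_jq_j+\eta P_{i-1}.
\]
Then $f-P_i=\sum_j\phi_j(f-q_j)+\eta(f-P_{i-1})$, whence
\[
\|f-P_i\|_p\le c\,\w(2^{-i})+2^{-k-1}\|f-P_{i-1}\|_p .
\]
Since $\w(2^{1-i})\le2^k\w(2^{-i})$, induction gives $\|f-P_i\|_p\le c\,\w(2^{-i})$. Also $\deg P_i\le k-1+c_0(2^i-1)$ for a constant $c_0$. Given $n\ge k$, take the largest $i\ge0$ for which this bound is at most $n$. Then $2^{-i}\le c/n$, and \eqref{J} follows.
\end{proof}

\section{Polynomial approximation: inverse theorems}

We keep the conventions of the previous section. For $p<\infty$ we need a version of Peetre's maximal inequality \cite{pe}.

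\begin{lemma}\label{peetre}
In the setting of Theorem~\ref{thP}, every $P\in\Pi_m$ satisfies
\[
\int\max_{|z-x|\le\theta\rho_m(x)}|P(z)|^p\,d\mu(x)\le c\|P\|_p^p .
\]
\end{lemma}

\begin{proof}
We omit the index $m$ from $\rho$, $\psi$ and $Q$. Let $P^*(x):=\|\psi_x^NP\|$, with $N$ to be chosen. The polynomial $PQ_x^N$ has degree $\le(N+1)m$ and uniform norm $\le c(N)P^*(x)$. By Proposition~\ref{green}, $\rho_m\le c(N)\rho_{(N+1)m}$. Thus Lemma~\ref{growth} and Proposition~\ref{prop}(iii) give
\begin{equation}\label{star}
|P(z)|\le c(N)P^*(x),\qquad|z-x|\le\theta\rho(x).
\end{equation}
For $y\in K$ and $0<\e<\theta/2$, Cauchy's estimate now yields
\[
|P(y)|\le\min_{B(y,\e\rho(y))}|P|+c(N)\e P^*(y).
\]
By Proposition~\ref{prop}(ii), $\psi_x(y)\psi_y(z)\le c\psi_x(z)$, and so $\psi_x(y)^NP^*(y)\le c(N)P^*(x)$. For a small $\e=\e(N)$ we conclude that
\[
P^*(x)\le2\sup_{y\in K}\psi_x(y)^N\min_{B(y,\e\rho(y))}|P| .
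\]
Let $T:=1/\psi_x(y)$. The interval $B(y,\e\rho(y))$ lies in $B(x,cT\rho(x))$. By Proposition~\ref{green} and doubling, the ratio of their measures is at most $c(\e)T^s$, where $s$ depends only on $\kappa$ and $L_\mu$. So the last minimum is at most $c(\e)T^{2s}\mathcal M(|P|^{1/2})(x)^2$, where $\mathcal M$ is the centered Hardy--Littlewood maximal operator of $\mu$. Take $N\ge2s$. Since $\mathcal M$ is bounded on $L_{2p}(\mu)$, we get $\|P^*\|_p\le c\|P\|_p$, and \eqref{star} finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{S}]
First, $\Omega_k(f,n)_p\le c\|f\|_p$. This is clear for $p=\infty$. For $p<\infty$ it follows from Fubini's theorem and doubling, because $\rho_n(y)\sim\rho_n(x)$ for $y\in B_n(x)\cap K$.

Next, for $P\in\Pi_m$,
\begin{equation}\label{bern}
\Omega_k(P,n)_p\le c\min\{1,m/n\}^k\|P\|_p .
\end{equation}
We may assume $n\ge24m/\theta$. Let $q$ be the Taylor polynomial of $P$ at $x\in K$ of degree $k-1$. If $p=\infty$, Lemma~\ref{growth} and Cauchy's estimates give
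\[
|P(y)-q(y)|\le c\bigl(|y-x|/\rho_m(x)\bigr)^k\|P\|,\qquad y\in K
\]
(for $|y-x|\ge\rho_m(x)/2$, estimate $P$ and $q$ separately). If $p<\infty$, then on $B_n(x)$ the difference $|P-q|$ is at most $c(\rho_n(x)/\rho_m(x))^k$ times the maximum in Lemma~\ref{peetre}. In both cases \eqref{bern} follows from Proposition~\ref{prop}(i).

By \eqref{reg} and \eqref{bern}, $\w_k(P,t)_p\le c(mt)^k\|P\|_p$. Let $2^i\le n<2^{i+1}$. Telescoping the best approximants of degrees $0,1,2,4,\dots,2^i$, we obtain
\[
\w_k(f,1/n)_p\le cE_{2^i}(f)_p+cn^{-k}\Bigl(E_0(f)_p+\sum_{l=1}^i2^{lk}E_{2^{l-1}}(f)_p\Bigr),
\]
which implies \eqref{S}.
\end{proof}

\section{Proof of Theorem~\ref{thV}: linear operators}

We extend $f$ linearly to a smooth function on $\C$, in such a way that elements of $\Pi_n$ extend to themselves, and then correct the extension to a polynomial. Such use of the $\bar\partial$-derivative goes back to Dzyadyk and Dyn'kin (see \cite{dy}). Here extremal polynomials take the place of conformal maps.

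In this section polynomials and functions are complex, and all constants $c$ are absolute. Fix $n$, and put
\[
\Phi(z):=\max\{|P(z)|:P\in\Pi_n,\ \|P\|\le1\},\qquad\Psi:=5\Phi\ge5,
\]
\[
d(a):=\min_{x\in K}\bigl(|a-x|+\rho_n(x)\bigr),\qquad T(a,w):=1+\frac{|w-a|}{d(a)} .
\]
The function $\Phi$ is continuous and equals $1$ on $K$. The function $d$ is positive and $1$-Lipschitz.

\begin{lemma}\label{harn}
For all $a,w\in\C$ we have $\log\Psi(w)\le c\,T(a,w)^c\log\Psi(a)$.
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{step}
\Psi(w)\le\Psi(a)^3\qquad\text{if }|w-a|\le R/4,\quad R:=\dist(a,K)>0 .
\end{equation}
Let $P$ be extremal for $\Phi(w)$, and let $|b-a|\le R/2$. The function
\[
B(z):=\frac{R(z-b)}{R^2-\overline{(b-a)}(z-a)}
\]
satisfies $|B|\ge1$ on $K$ and $|B(w)|\le2/3$. The polynomial $(P-P(b))/B$ belongs to $\Pi_n$ and has norm $\le1+|P(b)|$. Evaluating it at $w$, we find
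\[
\Phi(w)-|P(b)|\le\tfrac23\bigl(1+|P(b)|\bigr)\Phi(w).
\]
Since $\Phi(w)\ge1$, this gives $|P(b)|\ge1/5$. So $\log|5P|$ is nonnegative and harmonic in $|z-a|<R/2$, and Harnack's inequality gives \eqref{step}.

Now let $T:=T(a,w)$. Suppose that some $x\in K$ has $|a-x|<d(a)/2$. Then $\rho_n(x)>d(a)/2$, and Lemma~\ref{growth} gives $\Phi(w)\le8e^{8T^2}$, which suffices.

Suppose instead that $\dist(a,K)\ge d(a)/2$. By symmetry we may assume $\im a,\im w\ge0$. Reflecting the zeros of a polynomial into the lower half-plane shows that $\Phi(t+is)$ is nondecreasing for $s\ge0$. Hence $\Phi(w)\le\Phi(w+iH)$, where $H:=Td(a)$. The polygonal path through $a$, $a+iH$ and $w+iH$ can be traversed in $c\log2T$ steps to which \eqref{step} applies.
\end{proof}

\begin{lemma}\label{needle}
For every $a\in\C$ there is $Q_a\in\Pi_n$ such that $Q_a(a)=1$ and $|Q_a(y)|\le\Psi(a)^c/T(a,y)$ for $y\in K$.
\end{lemma}

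\begin{proof}
Write $d:=d(a)=|a-x|+\rho_n(x)$ with $x\in K$. Let $P$ be extremal for $\rho_n(x)$, and let $m(r):=\max_{|z-a|\le r}|P(z)-P(a)|$. Cauchy's estimate at $x$ gives $m(d)\ge1$, and Lemma~\ref{harn} gives $m(2d)\le\Psi(a)^c$. By the three circles theorem there is $b$ with $|b-a|=d/2$ and $|P(b)-P(a)|\ge\Psi(a)^{-c}$. Put
\[
Q_a(z):=\frac{P(z)-P(b)}{P(a)-P(b)}\cdot\frac{a-b}{z-b}.
\]
The required bound follows from $\|P\|\le1$ if $|y-a|\ge2d$, and from the maximum principle otherwise.
\end{proof}

\begin{lemma}\label{integral}
There is an absolute constant $s\in\N$ such that, with $dA$ denoting area measure,
\[
\int_\C\frac{T(a,y)^{-s}}{\Psi(a)\,d(a)\,|y-a|}\,dA(a)\le c,\qquad y\in K .
\]
\end{lemma}

\begin{proof}
Write $d(y)=|y-x|+\rho_n(x)$ with $x\in K$, and let $T:=T(a,y)$. Then $d(y)\le Td(a)$, so the disc of radius $d(a)$ about $x$ lies within distance $2Td(a)$ of $a$. Cauchy's estimate on this disc and Lemma~\ref{harn} give
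\begin{equation}\label{scales}
\frac1T\le\frac{d(a)}{d(y)}\le\frac{d(a)}{\rho_n(x)}\le\Psi(a)^{cT^c}.
\end{equation}
Let $\Sigma_{l,i}$ be the set of those $a$ for which $2^l\le T<2^{l+1}$ and $2^i\le d(a)/d(y)<2^{i+1}$. It lies in the disc $|a-y|\le2^{l+i+2}d(y)$, whence
\[
\int_{\Sigma_{l,i}}\frac{dA(a)}{d(a)|y-a|}\le c2^l .
\]
By \eqref{scales}, $\Sigma_{l,i}$ is empty for $i<-l-1$, and for $i\ge0$ we have $1/\Psi\le2^{-i/(c2^{cl})}$ on $\Sigma_{l,i}$. So the part of the integral with a given $l\ge0$ is at most $c2^{(c-s)l}$. Take $s$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thV}]
Since $d$ is positive and $1$-Lipschitz, there is a smooth, locally finite Whitney partition of unity $\{\chi_j\}$ on $\C$ with these properties: $\chi_j$ is supported in a disc $|z-a_j|\le d(a_j)/2$, the discs have bounded overlap, and $|\nabla\chi_j|\le c/d(a_j)$.

By Lemma~\ref{harn}, the functional $P\mapsto P^{(i)}(a_j)/i!$ on $\Pi_n\subset C(K)$ has norm at most $\Psi(a_j)^cd(a_j)^{-i}$. Extend it, with the same norm, to a functional $\lambda_{j,i}$ on $C(K)$. For $f\in C(K)$ put
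\[
F(z):=\sum_j\chi_j(z)\sum_{i=0}^n\lambda_{j,i}(f)(z-a_j)^i .
\]
Then $F$ depends linearly on $f$, and $F=f$ on $\C$ if $f\in\Pi_n$. By Lemma~\ref{harn} again,
\begin{equation}\label{ext}
|F(a)|+d(a)|\bar\partial F(a)|\le\Psi(a)^c\|f\|,\qquad a\in\C .
\end{equation}

Let $P_a$ be extremal for $\Phi(a)$, and put $R_a:=(P_a/P_a(a))^LQ_a^s$. Then $R_a(a)=1$. If the absolute constant $L$ is large enough, \eqref{ext} and Lemma~\ref{needle} give
\begin{equation}\label{ker}
|\bar\partial F(a)|\,|R_a(y)|\le\frac{c\,T(a,y)^{-s}}{\Psi(a)d(a)}\|f\|,\qquad y\in K .
\end{equation}
We may assume that $R_a$ is a Borel function of $a$. Indeed, by continuity $R_a/R_a(a')$ serves for all $a'$ near $a$, at the cost of a factor $2$, and countably many such neighborhoods cover $\C$. Define
\[
V_nf(z):=F(z)-\frac1\pi\int_\C\bar\partial F(a)\frac{R_a(z)}{z-a}\,dA(a).
\]

With constants $C$ depending on $K$ and $n$, we have $|R_a(z)|\le C(1+|z|)^{(L+s)n}\|R_a\|$ and $(1+|a|)^2\le C\Psi(a)d(a)$. By \eqref{ker}, the integral is therefore continuous in $z$ and is $O(|z|^{(L+s)n})$ at infinity. By \eqref{ext}, $F(z)=O(|z|^{cn})$. Since $R_a(a)=1$, the $\bar\partial$-derivative of $R_a(z)/(\pi(z-a))$ in $z$ is the unit mass at $a$. Hence $\bar\partial V_nf=0$ in the sense of distributions. By Weyl's lemma and Liouville's theorem, $V_nf\in\Pi_{cn}$.

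If $f\in\Pi_n$, then $\bar\partial F=0$ and $V_nf=f$. Since $\Psi=5$ on $K$, estimates \eqref{ext}, \eqref{ker} and Lemma~\ref{integral} give $\|V_nf\|\le c\|f\|$. Taking the real part of $V_nf$ on $\R$ gives an operator on real functions.
\end{proof}

\section{Proof of Theorem~\ref{th2}: the plane}\label{plane}

Let $|\cdot|$ be a norm on $\R^m$, with open unit ball $\B$. We call $u\in C^\infty(\B)$ \emph{$\tau$-smooth} if its directional derivatives satisfy $|\partial_\xi^lu|\le(\tau|\xi|)^l$ for all $\xi\in\R^m$ and $l\ge1$. The next lemma places a copy of $\B$ inside a plane set. The point is that $\tau$ depends neither on $m$ nor on the norm.

\begin{lemma}\label{univ}
Let $S$ be an open square with sides of length $2\beta$ parallel to the axes, and with $\overline S\subset[0,1]^2$. Let $\sigma\in\N$ and $\tau:=4\sigma/\beta$. Let $X\subset\B\cap\Q^m$ be finite, and let $0<\e<1/2$. Then, for every sufficiently large odd $n$, there are a polynomial map $F:\R^2\to\R^m$ of degree $\le6n$, a connected compact set $\Gamma$ with $\partial S\subset\Gamma\subset\overline S$, and points $z_v\in\Gamma$, $v\in X$, such that
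\begin{enumerate}[\rm(a)]
\item $|F|\le5$ on $\Gamma\cup([0,1]^2\setminus S)$;
\item $F(z_v)=\kappa_vv$, where $1-\e\le\kappa_v\le1$;
\item for every $P\in\Pi_{\sigma n}$ with $\|P\|_\Gamma\le1$, there is a $\tau$-smooth $u$ such that $|P(z_v)-u(v)|\le\e$ for all $v\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Part I: a finite configuration of lines.}
Let $\Lambda$ be the set of rational points $w=(t,v)$ of $(-\frac12,\frac12)\times\B$. For $W\subset\Lambda$, call $u:W\to[-1,1]$ \emph{tame} if
\begin{equation}\label{tame}
\Bigl|\sum_{i=0}^l(-1)^i\binom li u\bigl(w+is(1,\xi)\bigr)\Bigr|\le(\tau s/2)^l
\end{equation}
whenever $l\ge1$, $s>0$, $|\xi|\le1$ and all the nodes lie in $W$.

Let $u$ be tame on all of $\Lambda$. Two nearby points of $\Lambda$ can be joined by two short steps in directions $\pm(1,\xi)$. So $u$ is locally Lipschitz, and its continuous extension satisfies \eqref{tame} for all real nodes. Thus the distributional derivatives $\partial^l_{(1,\xi)}u$, $|\xi|\le1$, are bounded by $(\tau/2)^l$. These operators span all derivatives of order $l$, so $u\in C^\infty$. Furthermore, $\partial^l_{(0,\xi)}u$ is the coefficient of $s^l$ in the polynomial $s\mapsto\partial^l_{(1,s\xi)}u$. By Chebyshev's inequality on $[-1,1]$, it is bounded by $\tau^l$. Hence $u(0,\cdot)$ is $\tau$-smooth.

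Exhaust $\Lambda$ by finite sets. By the diagonal argument there is a finite $W\supset\{0\}\times X$ such that every tame function on $W$ is, on $\{0\}\times X$, within $\e/2$ of a $\tau$-smooth function of $v$. Fix this $W$. Let $\mathcal L$ be the finite set of lines with a direction $(1,\xi)$, $|\xi|\le1$, that contain at least two points of $W$.

Choose a linear functional $\lambda$ on $\R^m$, of norm $\le\e$, such that the numbers
\[
x_w:=t+\lambda(v)\in(-1,1),\qquad w=(t,v)\in W,
\]
are distinct. Along a line $e\in\mathcal L$ the quantity $x=t+\lambda(v)$ satisfies $1/2\le dx/dt\le3/2$. So on $e$ we have $v=\ell_e(x)$, where $\ell_e$ is affine and $|\ell_e(x)|\le3+2|x|$.

\medskip\noindent
{\bf Part II: plane curves with the same incidences.}
We represent $w$ by the vertical line $x=x_w$, and $e$ by the graph of a rational function. Choose distinct real numbers $b_e$ and a small $\eta>0$, and put
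\[
r_e^0(x):=b_e+\eta\sum_{w\in W\setminus e}\frac1{x-x_w}.
\]
For $e\ne e'$, the function $r_e^0-r_{e'}^0$ has as many zeros as poles. If $\eta$ is small, it changes sign close to each pole, on one side of it. So all its zeros are real, lie in $(-1,1)$, and differ from all the $x_w$. Let $Z$ be the set of these zeros for all pairs $e\ne e'$, and put
\[
r_e(x):=r_e^0(x)+\sum_{a\in Z}\frac1{x-a}.
\]
This moves the unwanted crossings to infinity. (Rational shears are used in a related way in \cite{wo}.) The complex graphs $C_e\subset\C^2$ of the functions $r_e$ are pairwise disjoint algebraic curves. All poles of $r_e$ are simple and lie in $(-1,1)$, and $r_e(x_w)$ is finite exactly when $w\in e$.

There is a polynomial map $G:\R^2\to\R^m$ such that
\begin{equation}\label{G}
G(x,r_e(x))=\ell_e(x)\quad(e\in\mathcal L),\qquad G(x_w,y)=v\quad(w=(t,v)\in W).
\end{equation}
To see this, let $\varpi(x):=\prod_{w\in W}(x-x_w)$, and let $G_0(x)$ be a polynomial map with $G_0(x_w)=v$. Write $r_e=A_e/D_e$ in lowest terms. B\'ezout's identity $UA_e+U_1D_e=1$ shows that $1/D_e=Uy+U_1$ on $C_e$. The poles of $(\ell_e-G_0)/\varpi$ are simple and are zeros of $D_e$, so this function is the restriction of a polynomial map to $C_e$. Since the curves are disjoint, the Nullstellensatz and the Chinese remainder theorem give a single polynomial map $H$ equal to $(\ell_e-G_0)/\varpi$ on every $C_e$. Take $G:=G_0+\varpi\re H$ on $\R^2$.

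\medskip\noindent
{\bf Part III: rescaling.}
Use coordinates $(\zeta_1,\zeta_2)$ centered at the center of $S$, so that $|\zeta_1|,|\zeta_2|\le1$ on the unit square. Set $x=n\zeta_1$ and $y=n^3\zeta_2$. Let $\Gamma$ consist of $\partial S$ and of the parts in $\overline S$ of the lines $x=x_w$ and the real graphs $y=r_e(x)$. Every branch reaches $\partial S$, so $\Gamma$ is connected. Let $z_w:=(x_w/n,0)$ and $z_v:=z_{(0,v)}$. For odd $n$ put
\[
F(\zeta):=G(n\zeta_1,n^3\zeta_2)\,\frac{\sin(n\arcsin\zeta_1)}{n\zeta_1}\,(1-\zeta_1^2)^n(1-\zeta_2^2)^n .
\]
This is a polynomial map, of degree $\le6n$ for large $n$. The fraction is bounded in modulus by $\min\{1,1/|x|\}$. So \eqref{G} gives $|F|\le5$ on the lines and graphs. On the part of the unit square outside $S$ we have $|F|=O(n^{3\deg G}(1-\beta^2)^n)\to0$. This proves (a). At $z_v$ the scalar factor is at most $1$ and tends to $\sin\lambda(v)/\lambda(v)>1-\e$, which proves (b).

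For (c), by Part I and compactness, it suffices to prove the following. If $P_n\in\Pi_{\sigma n}$, $\|P_n\|_\Gamma\le1$, and $P_n(z_w)\to u(w)$ for all $w\in W$ along a sequence $n\to\infty$, then $u$ is tame.

Fix $e\in\mathcal L$ and let $h_n(x):=P_n(x/n,r_e(x)/n^3)$. This rational function has poles of order $\le\sigma n$ at $\infty$ and at the poles $a$ of $r_e$, and no others. For large $n$ we have $|h_n|\le1$ on the real sets
\[
J_\infty:=\{1\le|x|\le\beta n\},\qquad J_a:=[a+Cn^{-3},a+1/C],
\]
where $C$ does not depend on $n$. Let $g_\infty$ and $g_a$ be the Green functions of the complements of these sets, with poles at $\infty$ and $a$ respectively. By the maximum principle,
\[
\log|h_n|\le\sigma n\Bigl(g_\infty+\sum_ag_a\Bigr).
\]
The substitutions $z^2$ and $1/(z-a)$ reduce $g_\infty$ and $g_a$ to the Green function of an interval. They show that
\[
ng_\infty(z)\to\beta^{-1}\bigl|\im\sqrt{z^2-1}\bigr|,\qquad g_a(z)=O(n^{-3/2}),
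\]
locally uniformly off the poles. So a subsequence of $h_n$ converges there to a function $h$ with $\log|h(z)|\le(\sigma/\beta)(1+|z|)$. The singularities of $h$ are removable. Thus $h$ is entire, of exponential type $\le\sigma/\beta$. Also $|h|\le1$ on $\R$, since every real point of the graph of $r_e$ eventually lies in $\Gamma$. By Bernstein's inequality, $|h^{(l)}|\le(\sigma/\beta)^l$ on $\R$.

If $w\in W\cap e$, Markov's inequality on the vertical segment through $z_w$ gives
\[
|h_n(x_w)-P_n(z_w)|\le\beta^{-1}(\sigma n)^2\,|r_e(x_w)|\,n^{-3}\to0 .
\]
Hence $u(w)=h(x_w)$. A step $s$ in $t$ along $e$ is a step of at most $3s/2$ in $x$, and \eqref{tame} follows.
\end{proof}

The next lemma is a finite form of Kurzweil's argument on the smoothness of $\ell_p$ \cite{ku}. We write $\mathbf e_i$ for the unit vectors of $\R^m$.

\begin{lemma}\label{kurz}
Let $p\ge3$ be an odd integer, let $\tau,\eta>0$, and let $|\cdot|$ be the $\ell_p$ norm. For all large $m$ there is a finite set $X\subset\B\cap\Q^m$, containing $0$, with the following property. For every $\tau$-smooth $u$ there is $v\in X$ with $|v|^p=1/2$ and $u(v)-u(0)\le\eta$.
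\end{lemma}

\begin{proof}
Let $1/h$ be an even integer with $\tau^{p+1}h\le\eta$, and put $s:=h^{-p}/2$. Let $X$ consist of the vectors with entries $0,\pm h$, at most $s$ of which are nonzero.

Let $v\in X$ have fewer than $s$ nonzero entries, and let $I$ be the set of its zero coordinates. By polarization, the $l$-linear form $A:=D^lu(v)$ has norm $\le(e\tau)^l$. With independent random signs $\e_i^1,\dots,\e_i^{l-1}$ and $\e_i^l:=\e_i^1\cdots\e_i^{l-1}$, we have
\[
\Bigl|\sum_{i\in I}\partial_i^lu(v)\Bigr|
=\Bigl|\mathbb E\,A\Bigl(\sum_{i\in I}\e^1_i\mathbf e_i,\dots,\sum_{i\in I}\e^l_i\mathbf e_i\Bigr)\Bigr|\le(e\tau)^l(\#I)^{l/p}.
\]
Expand $u(v\pm h\mathbf e_i)-u(v)$ to order $p$, and average over the sign and over $i\in I$. The odd terms, including that of order $p$, cancel. The even terms have $l<p$, and so tend to $0$ as $m\to\infty$, uniformly in $u$ and $v$. The remainder is at most $(\tau h)^{p+1}$. Thus, for large $m$, some choice of $i$ and of the sign increases $u$ by at most $2(\tau h)^{p+1}$. Starting from $0$ and taking $s$ such steps, we increase $u$ by at most $\tau^{p+1}h$.
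\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
{\bf The domain.}
For $j\in\N$ let $S_j$ be the square with center $(2^{-j},1/2)$ and $\beta=2^{-j-3}$. Its closure lies in the rectangle
\[
R_j:=\bigl(\tfrac34\,2^{-j},\tfrac32\,2^{-j}\bigr)\times\bigl(\tfrac12-2^{-j-1},\tfrac12+2^{-j-1}\bigr).
\]
These rectangles are disjoint, and consecutive ones are adjacent. Let $(p_j)$ be a sequence of odd integers $\ge3$ in which each such integer occurs infinitely often.

For a given $j$, put $p:=p_j$, $\sigma:=j$, $\tau:=4\sigma/\beta$ and $\eta:=6^{-p}/80$. Take $m\ge(68j\tau)^2$ and $X$ from Lemma~\ref{kurz}. Choose a rational $h\in(0,1)$, and then $0<\e\le\eta$, so that
\begin{equation}\label{small}
m\tau^2h+2m\e/h\le1 .
\end{equation}
Add the points $h\mathbf e_i$ to $X$. Lemma~\ref{univ}, with the $\ell_p$ norm, gives $n_j$, $F_j$, $\Gamma_j$ and points $z_v$. Put $f_j:=|F_j|^p$.

The function $f_j$ has bounded weak derivatives of order $p_j$ on $[0,1]^2$. By Jackson's theorem, its error of approximation from $\Pi_N$ on the square is at most $L_jN^{-p_j}$, for some $L_j\ge1$. We choose the $n_j$ inductively, so that $n_1\ge3$ and
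\begin{equation}\label{lac}
n_j\ge n_{j-1}^2,\qquad n_j\ge(L_1+\dots+L_{j-1})^j .
\end{equation}

Since $\Pi_{jn_j}$ is finite dimensional, there is a finite set $Z_j\subset\Gamma_j$, containing the points $z_v$, such that $\|P\|_{\Gamma_j}\le2\|P\|_{Z_j}$ for $P\in\Pi_{jn_j}$. By (a), the connected set $(R_j\setminus S_j)\cup\Gamma_j$ lies in one component $O_j$ of the open set $R_j\cap\{|F_j|<6\}$. Join the midpoints of the vertical sides of $R_j$ by a simple polygonal arc that runs in $O_j$ and passes through all points of $Z_j$. Thicken it to a closed polygonal Jordan domain $K_j$ that lies in $O_j$, except for two short segments of these sides. Choose the segments so that $K_j$ and $K_{j+1}$ share one. Then
\[
K:=\{(0,1/2)\}\cup\bigcup_jK_j
\]
is a closed Jordan domain. For every $j$,
\begin{equation}\label{K}
|F_j|\le6\ \text{ on }K,\qquad\|P\|_{\Gamma_j}\le2\|P\|_K\quad(P\in\Pi_{jn_j}).
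\end{equation}

\medskip\noindent
{\bf Proof of (i).}
Let $V:C(K)\to\Pi_{jn_j}$ be a bounded linear operator that reproduces $\Pi_{6n_j}$. Define measures $\nu_1,\dots,\nu_m$ on $K$ by
\[
\int f\,d\nu_i:=\frac{Vf(z_{h\mathbf e_i})-Vf(z_0)}h .
\]
For $\|f\|\le1$ apply (c) to $Vf/(2\|V\|)$. Since $|\sum_i\pm\partial_iu(0)|\le\tau m^{1/p}$, Taylor's formula and \eqref{small} give
\[
\Bigl\|\sum_i\pm\nu_i\Bigr\|\le4\tau m^{1/p}\|V\|
\]
for every choice of signs. The components $F_j^i$ of $F_j$ are reproduced by $V$, so $\int F^i_j\,d\nu_i\ge1/2$ by (b). The Euclidean norm of $F_j$ is at most $6m^{1/2-1/p}$ on $K$. Applying the Cauchy--Schwarz and Khintchine inequalities to the densities of the $\nu_i$ with respect to $\sum|\nu_i|$, we get
\[
\frac m2\le\sum_i\int F_j^i\,d\nu_i\le6m^{1/2-1/p}\cdot\sqrt2\cdot4\tau m^{1/p}\|V\| .
\]
Hence $\|V\|\ge\sqrt m/(68\tau)\ge j$. If \eqref{V} held, then for $j\ge6c$ the operator $V_{6n_j}$ would be of this kind and would have norm $\le c+1$. This is impossible for large $j$.

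\medskip\noindent
{\bf Proof of (ii).}
We first show that
\begin{equation}\label{low}
E_{jn_j}(f_j)\ge1/10 .
\end{equation}
Let $P\in\Pi_{jn_j}$ be a best approximant to $f_j$. By \eqref{K}, $\|P\|_{\Gamma_j}\le4\cdot6^p$. By (c) and Lemma~\ref{kurz}, there is $v\in X$ with $|v|^p=1/2$ and
\[
P(z_v)-P(z_0)\le4\cdot6^p(\eta+2\e)\le0.15 .
\]
But $f_j(z_v)-f_j(z_0)\ge(1-\e)^p/2\ge0.45$ by (b). This proves \eqref{low}.

Given $\alpha$, fix an odd $p\ge3$ with $p>\alpha$. Let $\mathcal J:=\{j:p_j=p\}$, and put
\[
f:=\sum_{j\in\mathcal J}n_j^{-\alpha}f_j .
\]
The series converges uniformly on $K$. Let $j\in\mathcal J$. By \eqref{lac}, the sum of the earlier terms is within $n_j^{1/j-p}$ of $\Pi_{n_j}$, and the sum of the later terms is $O(n_j^{-2\alpha})$. By \eqref{low}, $E_{jn_j}(f)\ge n_j^{-\alpha}/20$ for large $j\in\mathcal J$. Hence $|f|_\alpha=\infty$.

Now take any $M$ points of $K$. For $j\in\mathcal J$, their images under $F_j$ span a subspace of $\ell_p^m$ of dimension $r\le M$. Let $b_1,\dots,b_r$ be an Auerbach basis of this subspace. Extend its coordinate functionals to functionals $b_i^*$ of norm $1$, and put
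\[
\tilde f_j:=\Bigl|\sum_{i=1}^rb_i^*(F_j)\,b_i\Bigr|^p .
\]
Then $\tilde f_j=f_j$ at the given points. By H\"older's inequality, the weak derivatives of order $p$ of the function $t\mapsto|\sum t_ib_i|^p$ on $\R^r$ are bounded by $p!$, whatever $m$ is. Apply Jackson's theorem to this function on $[-6,6]^r$, and substitute the polynomials $t_i=b_i^*(F_j)$. This gives
\[
E_N(\tilde f_j)\le c(p,M)\min\{1,n_j/(N+1)\}^p,\qquad N\ge0 .
\]
The function $\tilde f:=\sum_{j\in\mathcal J}n_j^{-\alpha}\tilde f_j$ coincides with $f$ at the given points. Since $p>\alpha$ and $(n_j)$ is lacunary, summing the last estimate gives $E_N(\tilde f)\le c(\alpha,M)(N+1)^{-\alpha}$.
\end{proof}

\end{document}
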